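\documentclass[reqno,11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb,bm,mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}[lemma]{Conjecture}

\newcommand{\T}{^{\mathrm{T}}}
\newcommand{\one}{\bm{1}}

\title[Short proofs of two conjectures on graph eigenvalues]{Short proofs of two conjectures on linear combinations of graph eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two results in spectral extremal graph theory. The first says that, up to complementation, the sum $\lambda_1(G)+\lambda_1(\overline{G})$ over graphs of order $n$ is largest precisely for the complete split graphs whose clique has between $(n-2)/3$ and $(n+1)/3$ vertices. Liu proved this for large $n$ using graphons, and Cheng and Weng proved it for all $n$ by a case analysis of threshold graphs. Our proof covers all $n$, includes the cases of equality, and rests on a single identity for the two Perron vectors. The second result, due to Liu for sufficiently large $n$, says that $K_{n-1}$ with a pendant edge is the only connected graph of order $n$ with maximum $Q$-spread. We prove it for $n\geq 50$ by deleting a vertex of minimum degree.
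\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two extremal problems for linear combinations of graph eigenvalues. Let $G$ be a simple graph of order $n$, with complement $\overline{G}$, adjacency matrix $A(G)$ and diagonal degree matrix $D(G)$. We write $\lambda_1(G)$ for the largest eigenvalue of $A(G)$, and $q_1(G)$, $q_n(G)$ for the largest and least eigenvalues of the \emph{signless Laplacian} $Q(G):=D(G)+A(G)$. The \emph{$Q$-spread} is $s_Q(G):=q_1(G)-q_n(G)$. For $0\leq\omega\leq n-1$, the \emph{complete split graph} $CS_{n,\omega}$ is the join of $K_\omega$ with $n-\omega$ independent vertices. Attaching one pendant edge to $K_{n-1}$ gives the graph $K_{n-1}^+$. The two problems were posed as follows.

\begin{conjecture}[\cite{ABCHRSS,Stevanovic}]\label{conj:NG}
Every graph $G$ of order $n$ satisfies
\[
\lambda_1(G)+\lambda_1(\overline{G})\leq \frac{4n-5}{3}+\frac16
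\begin{cases}
\sqrt{(3n-1)^2+8}-(3n-1), & n\equiv 0 \pmod 3,\\
\sqrt{(3n-2)^2+8}-(3n-2), & n\equiv 1 \pmod 3,\\
0, & n\equiv 2 \pmod 3.
\end{cases}
\]
The graphs attaining the bound are $CS_{n,\lfloor n/3\rfloor}$ and its complement, together with $CS_{n,\lceil n/3\rceil}$ and its complement when $n\equiv 2\pmod 3$.
\end{conjecture}

\begin{conjecture}[\cite{CRS}]\label{conj:Q}
For $n\geq 6$, the only connected graph of order $n$ with maximum $Q$-spread is $K_{n-1}^+$.
\end{conjecture}

Liu \cite{Liu} established both statements for sufficiently large $n$. In Section \ref{sec3} we prove Conjecture \ref{conj:NG} for every $n$, and in Section \ref{sec4} we prove Conjecture \ref{conj:Q} for $n\geq 50$. Apart from this explicit threshold, the contribution lies in the proofs.

\subsection{The Nordhaus--Gaddum problem}

Bounds that involve a graph together with its complement go back to Nordhaus and Gaddum \cite{NG}; see \cite{AH} for a survey. For $\lambda_1(G)+\lambda_1(\overline{G})$, the first upper bounds, of size $\sqrt2\,n$, are due to Nosal \cite{Nosal} and to Amin and Hakimi \cite{AminHakimi}. Nikiforov \cite{Nikiforov} predicted $4n/3+O(1)$. After progress by Csikv\'ari \cite{Csikvari}, Terpai \cite{Terpai} obtained $4n/3-1$ by means of graph limits. Liu \cite{Liu} combined Terpai's theorem with a stability argument to find the extremal graphs of large order. Cheng and Weng \cite{CW} then settled Conjecture \ref{conj:NG} for all $n$. They reduce to threshold graphs, bound both spectral radii through row sums, and treat six cases according to $n$ modulo $3$ and the value of an integer parameter.

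The work closest to our method is that of Agarwal et al.\ \cite{Agarwal}, who gave a short proof of Terpai's bound $4n/3-1$ from the two Perron vectors. The vector $\bm{u}$ of Section \ref{sec3} is, up to scaling, their deficit vector. The inequality $R\geq0$ for the remainder $R$ in Lemma \ref{lem:identity} is the loopless form of their key inequality. That inequality alone does not give the exact maximum, because it ignores the integrality of the clique size. What we add is to keep $R$ as an exact sum of nonnegative terms and to prove that it vanishes for an extremal graph (Lemmas \ref{lem:integer}--\ref{lem:zero}). The structure of the graph can then be read off. We need no graph limits and no reduction to threshold graphs, and the residue of $n$ matters only in the final comparison of complete split graphs.

\subsection{The $Q$-spread problem}

Cvetkovi\'c, Rowlinson and Simi\'c \cite{CRS} also conjectured which connected graphs have minimum $Q$-spread; this was proved by Das \cite{Das2012} and by Fan and Fallat \cite{FF}. Liu's proof \cite{Liu} for the maximum proceeds through asymptotic estimates for the entries of two eigenvectors, and Liu, Fan, Wang and Wang \cite{LFWW} extended that method to $A_\alpha$-matrices. We begin as in \cite{Liu}, using a standard bound on $q_1$ to show that few edges are missing. We then replace the eigenvector estimates by one lower bound on $q_n$ (Lemma \ref{lem:qn-lower}). Our argument does not cover $6\leq n\leq 49$.

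\section{Preliminaries}

\subsection{Notation}

We write $e(G)$ for the number of edges of $G$, $N(i)$ for the neighborhood of a vertex $i$, and $G-i$ for the graph left after deleting $i$. The symbols $I$, $J$ and $\one$ denote the identity matrix, the all-ones matrix and the all-ones vector. Inequalities between vectors are entrywise, and $x_{\min}$ is the least entry of $\bm{x}$. Put $p(G):=\lambda_1(G)+\lambda_1(\overline{G})$.

\subsection{Standard facts on eigenvalues}

By the Perron--Frobenius theorem, $\lambda_1(G)$ has a nonnegative eigenvector, and every such eigenvector is positive if $G$ is connected.

The complement of $CS_{n,\omega}$ consists of $K_{n-\omega}$ and isolated vertices, so its spectral radius is $n-1-\omega$. The partition of $CS_{n,\omega}$ into its clique and its independent set is equitable. Hence $\lambda_1(CS_{n,\omega})$ is the larger root of
\begin{equation}\label{eq:f}
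f_\omega(t):=t^2-(\omega-1)t-\omega(n-\omega),
\end{equation}
and this remains true for $\omega=0$.

The following bound is used only in Section \ref{sec4}.

\begin{lemma}[\cite{Merris,Das2004}; see also \cite{FengYu}]\label{lem:q1}
If $G$ is a connected graph of order $n\geq2$, then $q_1(G)\leq \frac{2e(G)}{n-1}+n-2$.
\end{lemma}

\section{Graphs maximizing the sum of the two spectral radii}
\label{sec3}

In this section $G$ has maximum $p(G)$ among all graphs of order $n$. We abbreviate
\[
A:=A(G),\quad \overline{A}:=A(\overline{G}),\quad \lambda:=\lambda_1(G),\quad \mu:=\lambda_1(\overline{G}),\quad p:=\lambda+\mu .
\]
Choose nonnegative vectors $\bm{x}$, $\bm{y}$, \emph{each with entries summing to $1$}, such that $A\bm{x}=\lambda\bm{x}$ and $\overline{A}\bm{y}=\mu\bm{y}$. Since $A+\overline{A}+I=J$, we have
\begin{equation}\label{eq:uv}
\bm{u}:=\overline{A}\bm{x}=\one-(\lambda+1)\bm{x},\qquad
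\bm{v}:=A\bm{y}=\one-(\mu+1)\bm{y}.
\end{equation}
These two descriptions show that all entries of $\bm{u}$ and $\bm{v}$ lie in $[0,1]$. Define
\[
R:=(p+1)\sum_i u_iv_i\geq 0 .
\]
Replacing $G$ by $\overline{G}$ interchanges $(\lambda,\bm{x},\bm{u})$ with $(\mu,\bm{y},\bm{v})$ and leaves $p$ and $R$ unchanged. We call this the \emph{symmetry}.

\begin{lemma}\label{lem:identity}
$R=\lambda\mu-(p+1)(p-n+1)$.
\end{lemma}

\begin{proof}
We have $1=\bm{x}\T J\bm{y}=\bm{x}\T(A+\overline{A}+I)\bm{y}=(p+1)\,\bm{x}\T\bm{y}$. Therefore, by \eqref{eq:uv},
\[
\bm{u}\T\bm{v}=n-(\lambda+1)-(\mu+1)+\frac{(\lambda+1)(\mu+1)}{p+1}=n-1-p+\frac{\lambda\mu}{p+1}. \qedhere
\]
\end{proof}

The next lemma records that $G$ does at least as well as every complete split graph.

\begin{lemma}\label{lem:integer}
$R\leq(\lambda-m)(\mu-m)$ for every integer $m$.
\end{lemma}

\begin{proof}
As $\lambda,\mu\in[0,n-1]$, it suffices to treat $0\leq m\leq n-1$. Put $\omega=n-1-m$. Maximality gives $p\geq p(CS_{n,\omega})=\lambda_1(CS_{n,\omega})+m$, so $f_\omega(p-m)\geq0$. Expanding \eqref{eq:f} and using Lemma \ref{lem:identity}, we get
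\[
f_\omega(p-m)=(p+1)(p-n+1)-m(p-m)=(\lambda-m)(\mu-m)-R. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:min}
If $R>0$, then $(p+1)\mu\, x_{\min}\leq1$ and $(p+1)\lambda\, y_{\min}\leq 1$.
\end{lemma}

\begin{proof}
Let $\xi_1,\ldots,\xi_n$ be independent $\{0,1\}$-valued random variables with $\mathbb{E}\,\xi_i=1-v_i$, and let $m=\sum_i\xi_i-1$. By \eqref{eq:uv}, the random integer $m$ has mean $\mu$. Taking expectations in Lemma \ref{lem:integer} gives
\[
R\leq\mathbb{E}\big[(\mu-m)^2+(\lambda-\mu)(\mu-m)\big]=\operatorname{Var}(m)=\sum_i v_i(1-v_i).
\]
Next, $\bm{x}\geq x_{\min}(\one-\bm{v})$, and $\one-\bm{v}=(\mu+1)\bm{y}$ is an eigenvector of $\overline{A}$ for $\mu$. Hence $\bm{u}=\overline{A}\bm{x}\geq\mu\, x_{\min}(\one-\bm{v})$, and so
\[
R\geq(p+1)\mu\, x_{\min}\sum_i v_i(1-v_i)\geq (p+1)\mu\, x_{\min}\, R .
\]
Dividing by $R$ proves the first inequality. The second follows by symmetry.
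\end{proof}

\begin{lemma}\label{lem:zero}
If $n\geq4$, then $R=0$.
\end{lemma}

\begin{proof}
Suppose that $R>0$. By Lemma \ref{lem:integer}, no integer lies in the closed interval with endpoints $\lambda$ and $\mu$. Thus both belong to $(k,k+1)$ for some integer $k$. Comparison with the star gives $p\geq\sqrt{n-1}+n-2>7/2$, so $k\geq1$. Moreover,
\begin{equation}\label{eq:close}
\lambda+1<2\mu\qquad\text{and}\qquad \mu+1<2\lambda .
\end{equation}
Indeed, the left sides are below $k+2$. The right sides exceed $2k\geq k+2$ if $k\geq2$, and they exceed $2(p-2)>3$ if $k=1$.

Choose vertices $a$, $b$ with $x_a=x_{\min}$ and $y_b=y_{\min}$. By symmetry we may assume that $a=b$ or that $ab$ is an edge of $G$. Then $x_b\leq\lambda x_a$, in the first case because $\lambda>1$ and in the second by the eigenvalue equation at $a$. Now \eqref{eq:uv}, Lemma \ref{lem:min} and \eqref{eq:close} yield
\begin{align*}
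(p+1)u_b&\geq p+1-\frac{\lambda(\lambda+1)}{\mu}>p+1-2\lambda=\mu+1-\lambda>0,\\
v_b&\geq1-\frac{\mu+1}{\lambda(p+1)}>1-\frac{2}{p+1}>\frac12 .
\end{align*}
Consequently $2R\geq 2(p+1)u_bv_b>\mu+1-\lambda$. However, Lemma \ref{lem:integer} with $m=k$ gives $R<\mu-k$, and with $m=k+1$ it gives $R<k+1-\lambda$. Adding these, we obtain $2R<\mu+1-\lambda$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:split}
One of $G$ and $\overline{G}$ is a complete split graph.
\end{lemma}

\begin{proof}
This holds for all graphs of order at most $3$, so let $n\geq4$. By symmetry we may assume that $G$ is connected, so $\bm{x}$ is positive. We may also assume that $G\neq K_n=CS_{n,n-1}$, so $\mu>0$. Let $Y=\{i:y_i>0\}$. Lemma \ref{lem:zero} says that $u_iv_i=0$ for every vertex $i$.

If $i\notin Y$, then $v_i=1$ by \eqref{eq:uv}. Hence $(\overline{A}\bm{x})_i=u_i=0$, so $i$ is adjacent in $G$ to all other vertices. If $i\in Y$, then $(\overline{A}\bm{y})_i=\mu y_i>0$, so $i$ has a neighbor in $\overline{G}$ and $u_i>0$. Hence $(A\bm{y})_i=v_i=0$, so $i$ is adjacent in $G$ to no vertex of $Y$. Thus $G=CS_{n,n-|Y|}$.
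\end{proof}

It remains to choose the best complete split graph. The answer is known \cite{ABCHRSS}, and Lemma \ref{lem:integer} recovers it quickly.

\begin{proof}[Proof of Conjecture \ref{conj:NG}]
The cases $n\leq2$ are immediate, so let $n\geq3$. By Lemma \ref{lem:split} and symmetry we may take $G=CS_{n,\omega}$, so that $\mu=n-1-\omega$ and $\lambda$ is the larger root of $f_\omega$. Since $R\geq0$, Lemma \ref{lem:integer} shows that no integer lies strictly between $\lambda$ and $\mu$. Hence $|\lambda-\mu|\leq1$. This excludes $G=K_n$, so $0\leq\mu-1\leq\lambda\leq\mu+1$. As $f_\omega(0)\leq0$, it follows that
\[
\mu(n-2-3\omega)=f_\omega(\mu-1)\leq0\leq f_\omega(\mu+1)=(\mu+1)(n+1-3\omega).
\]
Therefore $n-2\leq3\omega\leq n+1$.

If $n\not\equiv2\pmod3$, the only possibility is $\omega=\lfloor n/3\rfloor$, and substituting it into
\[
p=n-1-\omega+\frac{\omega-1+\sqrt{(\omega-1)^2+4\omega(n-\omega)}}{2}
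\]
gives the stated bound. If $n=3k+2$, then $\omega$ is $k$ or $k+1$, and $(\lambda,\mu)$ is $(2k,2k+1)$ or $(2k+1,2k)$, respectively. Both choices give $p=(4n-5)/3$, so both are extremal.
\end{proof}

\section{Connected graphs maximizing the $Q$-spread}
\label{sec4}

In this section $n\geq50$, and $G$ has maximum $Q$-spread among connected graphs of order $n$. Fix a vertex $w$ of minimum degree $\delta\geq1$, and put
\[
q_n:=q_n(G),\qquad r:=e(\overline{G}-w),\qquad t:=e(\overline{G})=n-1-\delta+r .
\]
Our goal is to show that $\delta=1$ and $r=0$. We do so by comparing an upper and a lower bound on $q_n$.

\begin{lemma}\label{lem:qn-upper}
$\displaystyle 0\leq q_n<3-\frac{2(t+1)}{n-1}=1+\frac{2(\delta-1-r)}{n-1}$.
\end{lemma}

\begin{proof}
The matrix $Q(G)$ is positive semidefinite, so $q_n\geq0$. Partition $K_{n-1}^+$ into the pendant vertex, its neighbor, and the remaining vertices. This partition is equitable, and the quotient of $Q(K_{n-1}^+)$ is
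\[
\begin{pmatrix}1&1&0\\ 1&n-1&n-2\\ 0&1&2n-5\end{pmatrix},
\]
with characteristic polynomial $(q-n+2)\big(q^2-(2n-3)q+2n-6\big)$. The roots of the quadratic factor differ by $\sqrt{(2n-5)^2+8}$. Hence
\[
q_1(G)-q_n\geq s_Q(K_{n-1}^+)\geq\sqrt{(2n-5)^2+8}>2n-5+\frac{2}{n-1}.
\]
Lemma \ref{lem:q1} gives $q_1(G)\leq2n-2-2t/(n-1)$, and the upper bound on $q_n$ follows.
\end{proof}

\begin{lemma}\label{lem:qn-lower}
$\displaystyle q_n\geq\min\Big\{\frac{c\,\delta}{c+1},\ n-4-r-c\Big\}$ for every real $c\geq0$.
\end{lemma}

\begin{proof}
Let $F=\overline{G}-w$. We first note that $q_1(F)\leq r+1$, which is clear if $r=0$. Otherwise $Q(F)=BB\T$ for the incidence matrix $B$ of $F$. The row of $B\T B$ indexed by an edge sums to the total degree of its two ends, which is at most $r+1$, and the bound follows. Thus all eigenvalues of $Q(G-w)=(n-3)I+J-Q(F)$ are at least $n-4-r$.

Let $\bm{z}$ be a unit eigenvector of $Q(G)$ for $q_n$. For each vertex $i$ we have
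\[
(z_w+z_i)^2=\frac{c}{c+1}z_w^2-cz_i^2+\frac{(z_w+(c+1)z_i)^2}{c+1}\geq\frac{c}{c+1}z_w^2-cz_i^2 .
\]
Separating the edges at $w$ in the sum $q_n=\sum_{ij\in E(G)}(z_i+z_j)^2$, we find
\[
q_n\geq(n-4-r)(1-z_w^2)+\sum_{i\in N(w)}(z_w+z_i)^2
\geq(n-4-r-c)(1-z_w^2)+\frac{c\,\delta}{c+1}z_w^2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Conjecture \ref{conj:Q} for $n\geq50$]
By Lemma \ref{lem:qn-upper}, $q_n<3$ and $2t<3(n-1)$.

Suppose first that $\delta\geq2$. The same lemma gives $q_n<1+(\delta-1)/3\leq2\delta/3$. Hence Lemma \ref{lem:qn-lower} with $c=2$ forces $n-6-r\leq q_n<3$. So $r>n-9$, and
\[
\delta=n-1+r-t>\frac{n-17}{2}.
\]
Now $Q(G)=D(G)+J-I-A(\overline{G})$. Also $\lambda_1(\overline{G})^2\leq\operatorname{tr}A(\overline{G})^2=2t<3n$. Therefore
\[
3>q_n\geq\delta-1-\lambda_1(\overline{G})>\frac{n-19}{2}-\sqrt{3n}.
\]
This says that $n-25<\sqrt{12n}$, which is false for $n\geq50$.

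Thus $\delta=1$, and Lemma \ref{lem:qn-upper} reads $0\leq q_n<1-2r/(n-1)$. In particular $r<(n-1)/2$, so $\gamma:=n-4-r\geq1$. Lemma \ref{lem:qn-lower} with $c=\gamma-1$ gives $q_n\geq1-1/\gamma$, whence $2r\gamma<n-1$. If $r\geq1$, then $2r\gamma\geq2(r+\gamma-1)=2(n-5)>n-1$, a contradiction. Hence $r=0$ and $G=K_{n-1}^+$.
\end{proof}

\end{document}
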